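\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\cX}{\overline{\mathsf{X}}}
\newcommand{\Xo}{\mathsf{X}^\circ}
\newcommand{\bdX}{\partial\mathsf{X}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\coH}{\mathsf{H}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tipi}{2\pi\mathrm{i}}
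\newcommand{\one}{\mathbf{1}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\tr}{\mathsf{T}}

\title[Poisson--Hodge structures and quantum tori]{Short proofs for Poisson--Hodge structures and quantum tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lindberg and Pym associate a mixed Hodge structure to every log Poisson manifold, and use Hodge theory to show that Kontsevich's quantization of a Poisson torus is the noncommutative torus with $q=e^\hbar$. We give short, independent proofs of both theorems. For the first, an induction on leading terms shows that the deformed Hodge filtration is a unipotent translate of the classical one. For the second, the tangent map of the formality morphism yields a differential equation for $\log q$, which we solve. This argument uses no cyclic homology and applies to every stable formality morphism, so it removes the hypothesis of compatibility with the Gauss--Manin connection.
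\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
A holomorphic Poisson structure deforms the Hodge filtration on two-periodic de Rham cohomology. Kontsevich \cite{Kon08} proposed to use this deformation to identify the algebras produced by his quantization formula \cite{Kon03}. Lindberg and Pym \cite{LP} developed the proposal for logarithmic Poisson manifolds. Their foundational theorem \cite[Theorem A]{LP} says that the deformed filtration defines a mixed Hodge structure. Their principal application \cite[Theorem F]{LP} is the calculation of the quantization of a Poisson torus.

We prove both theorems here, the first as stated and the second in a stronger form. No result of \cite{LP} is used. The first proof relies on classical mixed Hodge theory, in which no Poisson structure appears, and the second relies on the definition of a stable formality morphism. The two proofs can be read separately. We do not revisit Theorems B--E of \cite{LP}, which concern further properties of the Hodge structure.

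\subsection{Hodge--de Rham theory}
Let $\X=(\cX,\bdX)$ be a compact K\"ahler manifold with a normal crossings divisor, and let $\Xo=\cX\setminus\bdX$. A holomorphic Poisson bivector $\sigma$ tangent to $\bdX$ makes $\X$ into a \defn{log Poisson manifold}. It deforms the Hodge filtration $F$ of
\[
\K^n(\X)=\bigoplus_{j\in\ZZ}\coH^{n+2j}(\Xo)(j)
\]
to a filtration $F_\sigma$, and leaves the weight filtration $W$ and the real structure unchanged. We denote the resulting data by $\K^n(\X,\sigma)$, and their analogue with compact supports by $\K_c^n(\X,\sigma)$.

\begin{mainthm}[{\cite[Theorem A]{LP}}; see Theorem \ref{thm:mhs}]\label{thm:A}
For every log Poisson manifold $(\X,\sigma)$ and every $n\in\ZZ$, the data $\K^n(\X,\sigma)$ and $\K_c^{-n}(\X,\sigma)$ are mixed $\RR$-Hodge structures, and they are Poincar\'e dual to each other.
\end{mainthm}

The proof in \cite[\S3]{LP} first shows that three spectral sequences associated with $\sigma$ degenerate. It treats compact manifolds by a continuity and rescaling argument. It then passes to the general case using residues along the Poisson strata of the boundary and Deligne's lemma on two filtrations.

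In Section \ref{sec:hodge}, we replace these steps by one observation: $F_\sigma=\gamma F$ for an operator $\gamma$ that preserves $W$ and is unitriangular with respect to $j$. The operator is built by adding terms of lower degree to differential forms, and the Hodge decomposition follows because a unitriangular map is invertible.

Several ingredients are borrowed. The gauge transformation $e^{\iota_\sigma}$ that defines $F_\sigma$ comes from \cite{Kon08,LP}, and its use to trivialize the Poisson differential is close to the gauge Hodge condition of Dotsenko--Shadrin--Vallette \cite{DSV}. The filtration by $j$ appears in \cite[\S5]{LP}, where it serves to analyze the Hodge structure once its existence is known. Unitriangular translates of a Hodge filtration are familiar from Carlson's theory of extensions \cite{Car}. Our treatment of duality rests on the same pointwise identity as that of \cite{LP}.

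\subsection{Quantum tori}
Let $\lambda$ be a skew-symmetric $n\times n$ complex matrix, and consider the bracket $\{x_i,x_j\}=\lambda_{ij}x_ix_j$ on $(\CC^\times)^n$. A stable formality morphism in the sense of Dolgushev \cite{Dol} quantizes it to a product $\star$. The coefficients of $\star$ depend on the morphism and are not known in closed form. The isomorphism class, on the other hand, is simple.

\begin{mainthm}[see Theorem \ref{thm:torus} and \S\ref{sec:qparam}]\label{thm:B}
For every stable formality morphism, the quantization of the bracket $\{x_i,x_j\}=\lambda_{ij}x_ix_j$ is the noncommutative torus with relations
\[
x_i\star x_j=e^{\hbar\lambda_{ij}}\,x_j\star x_i .
\]
Its parameters $e^{\hbar\lambda_{ij}}$ equal the Hodge-theoretic quantum parameters of $\hbar\sigma$, where $\sigma$ is the bivector of the bracket.
\end{mainthm}

This statement was sketched by Kontsevich \cite{Kon08} and proved in \cite{Lin} and \cite[Theorem F]{LP}, for those morphisms that are compatible with Getzler's Gauss--Manin connection on cyclic chains. That proof computes the periodic cyclic homology of noncommutative tori and its connection, establishes a Torelli theorem, and invokes formality for cyclic chains together with the theorem of Cattaneo--Felder--Willwacher \cite{CFW}. The compatibility is conjectured in \cite{LP} to hold for all stable formality morphisms. We do not prove that conjecture, but Theorem \ref{thm:B} shows that it is not needed for tori.

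In Section \ref{sec:torus}, we work with the functions $\log x_i$, whose commutators give the matrix $L=(\log q_{ij})$ of the quantization. We apply the tangent map of the formality morphism to these functions, and to vector fields that are linear in them. The outcome is the equation
\[
\dd(L^{-1})=\hbar^{-1}\dd(\lambda^{-1})
\]
on the space of nondegenerate matrices $\lambda$. Symmetry under permutations of the coordinates forces the constant of integration to vanish, so $L=\hbar\lambda$.

The identities we use for the tangent map are standard \cite[\S8]{Kon03}; Manchon \cite{Man} writes them out and studies their meaning for gauge transformations. The derivations in our proof are modelled on the local Euler derivations used by Deligne \cite{Del95} and Gutt--Rawnsley \cite{GR} to define the characteristic class of a symplectic star product. The matrix $L^{-1}$ plays the role of that class; compare \cite{WX,BDW}. We have not found this route to Theorem \ref{thm:B} in the literature.

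\section{Hodge--de Rham theory}\label{sec:hodge}

\subsection{Classical input}
Let $\X=(\cX,\bdX)$ be as in the introduction, of complex dimension $N$. Write $\Omega^a_\X=\Omega^a_{\cX}(\log\bdX)$. Let $W_r\Omega^\bullet_\X$ be the subsheaf spanned by products of holomorphic forms with at most $r$ logarithmic one-forms; it is zero for $r<0$. We use the Dolbeault complexes $\sA$ and $\sA_c$ with components
\[
\sA^{a,b}=\Gamma\bigl(\cX,\mathcal A^{0,b}_{\cX}\otimes_{\cO}\Omega^a_\X\bigr),
\qquad
\sA_c^{a,b}=\Gamma\bigl(\cX,\mathcal A^{0,b}_{\cX}\otimes_{\cO}\Omega^a_\X(-\bdX)\bigr),
\]
total degree $a+b$, and differential $\dd=\partial+\bar\partial$. Both have a filtration $F^p$ given by $a\ge p$, and $\sA$ inherits the filtration $W_r$. We need two classical facts.

\begin{enumerate}
\item[(H1)] The cohomology of $\sA$ is $\coH^\bullet(\Xo)$. It carries a mixed Hodge structure in which $F^p\coH^k$ and $W_{k+r}\coH^k$ are the images of $\coH^k(F^p\sA)$ and $\coH^k(W_r\sA)$. For all $p$ and $r$, the map
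\[
\coH^k(F^pW_r\sA)\to\coH^k(W_r\sA)
\]
is injective, and the image of $\coH^k(F^pW_r\sA)$ in $\coH^k(\Xo)$ is $F^p\cap W_{k+r}$.
\item[(H2)] The cohomology of $\sA_c$ is $\coH_c^\bullet(\Xo)$. The maps $\coH^k(F^p\sA_c)\to\coH_c^k(\Xo)$ are injective, and their images form the Hodge filtration of its mixed Hodge structure. The integral $\int_{\cX}\nu\wedge\omega$ induces a perfect pairing of mixed Hodge structures $\coH^k(\Xo)\otimes\coH_c^{2N-k}(\Xo)\to\RR(-N)$.
\end{enumerate}

Fact (H1) is Deligne's theory \cite[\S3.2]{Del71}, \cite[\S8.1]{Del74}; see also \cite[Chapters 3 and 4]{PS}. To obtain it in this form, recall that the logarithmic complex underlies a mixed Hodge complex. So does each $W_r$, since the axioms only constrain the pieces $\gr^W$. By \cite[8.1.9]{Del74}, the spectral sequence of $F$ on $W_r$ degenerates at $E_1$, which is the asserted injectivity. Moreover $\coH^k(W_r\sA)\to\coH^k(\Xo)$ is a morphism of mixed Hodge structures, hence strict for $F$, which gives the asserted image.

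For (H2), see \cite[\S3]{BD} and \cite[\S6.3]{PS}. The injectivity is again $E_1$-degeneration. It follows from the degeneration for $\sA$ by counting dimensions, because $\coH^b(\Omega^a_\X(-\bdX))$ is Serre dual to $\coH^{N-b}(\Omega_\X^{N-a})$.

\subsection{The Poisson--Hodge filtration}
Form the two-periodic complex $(C,\dd)$ with
\[
C^n=\bigoplus_j\sA^{n+2j},\qquad
F^pC^n=\bigoplus_jF^{p+j}\sA^{n+2j},\qquad
W_rC^n=\bigoplus_jW_r\sA^{n+2j}.
\]
We call $j$ the \defn{level}. The differential preserves the level, and only finitely many levels occur in each degree. The cohomology of $C$ is the mixed $\RR$-Hodge structure $\K^n(\X)=\bigoplus_j\coH^{n+2j}(\Xo)(j)$. Its filtration steps $F^p$ and $W_m$ are the images of $\coH^n(F^pC)$ and $\coH^n(W_{m-n}C)$. We define $C_c$ and $\K^n_c(\X)$ in the same way from $\sA_c$.

Now let $\sigma$ be a Poisson structure on $\cX$ that is a section of $\wedge^2\mathcal T_{\cX}(-\log\bdX)$. Let $\iota$ be contraction with $\sigma$, with the convention $\iota_{\xi\wedge\eta}=\iota_\xi\iota_\eta$. This operator preserves the degree in $C$ and lowers the level by one. It preserves $C_c$ because it is linear over functions. It preserves $W_rC$ because contraction with a logarithmic vector field is a derivation that sends logarithmic one-forms to holomorphic functions.

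Since $\sigma$ is holomorphic, $\delta:=[\dd,\iota]=[\partial,\iota]$ has bidegree $(-1,0)$; it is the Koszul--Brylinski operator. Cartan's formula gives $[\delta,\iota]=\pm\iota_{[\sigma,\sigma]}=0$, and therefore
\begin{equation}\label{eq:gauge}
\dd\,e^{\iota}=e^{\iota}(\dd+\delta).
\end{equation}
The operator $\delta$ lowers both the holomorphic degree and the level by one, so it preserves $F^pC$. By \eqref{eq:gauge}, the spaces $e^\iota F^pC$, $e^\iota F^pW_rC$ and $e^\iota F^pC_c$ are subcomplexes for $\dd$.

\begin{definition}
The \defn{Poisson--Hodge filtration} $F^p_\sigma\K^n(\X)$ is the image of $\coH^n(e^\iota F^pC)$ in $\K^n(\X)$. We write $\K^n(\X,\sigma)$ for $\K^n(\X)$ with $F$ replaced by $F_\sigma$. Using $C_c$ in place of $C$, we obtain $\K^n_c(\X,\sigma)$.
\end{definition}

This agrees with the definition in \cite{LP}, which uses a formal variable $u$. There $u^l\sA^{a,b}$ has degree $b-a+2l$, and $F^p$ is given by $l\ge p$. Setting $u=1$ places this space at level $j=a-l$, and turns the condition $l\ge p$ into $a\ge p+j$.

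\subsection{Leading terms}
The \defn{leading term} of a nonzero element of a space graded by level is its nonzero component of highest level. An endomorphism $g$ is \defn{unitriangular} if $g-1$ strictly lowers the level.

\begin{lemma}\label{lem:lift}
Let $E=\bigoplus_jE_j$ be a direct sum of complexes, with finitely many levels $j$ in each degree. Let $G=\bigoplus_jG_j$ be a subcomplex such that $\coH(G)\to\coH(E)$ is injective. Let $g$ be a unitriangular endomorphism of degree zero of the graded vector space $E$, such that $gG$ is a subcomplex.
\begin{enumerate}
\item Every nonzero cocycle $a\in G_j$ is the leading term of a cocycle $\tilde a\in gG$.
\item Let $a_i$ be cocycles, each of a single level, representing a basis of $\coH^n(G)$. For any choice of the $\tilde a_i$ as in (1), their classes form a basis of the image of $\coH^n(gG)$ in $\coH^n(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
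Since $g$ does not change leading terms, the leading term of any element of $gG$ lies in $G$.

(1) Start with $z=ga$. Then $\dd z$ lies in $gG$ and has only components of level less than $j$. Suppose $\dd z\ne0$, and let $l<j$ be the level of its leading term. That term lies in $G_l$, and it is exact in $E_l$ because it equals $\dd z_l$. By injectivity, it equals $\dd b$ for some $b\in G_l$. Replace $z$ by $z-gb$. The leading term of $z$ is still $a$, and $\dd z$ now has only components of level less than $l$. After finitely many steps, $\dd z=0$.

(2) The classes $[\tilde a_i]$ are independent because their leading terms $[a_i]$ are. Let $z\in gG$ be a nonzero cocycle of degree $n$, with leading term $z_l$. Then $z_l$ is a cocycle of $G_l$, so $z_l=\sum c_ia_i+\dd b$ with $b\in G_l$ and the sum taken over the $a_i$ of level $l$. The cocycle $z-\sum c_i\tilde a_i-\dd(gb)$ lies in $gG$ and has only components of level less than $l$. Induction on $l$ shows that the $[\tilde a_i]$ span.
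\end{proof}

\begin{proposition}\label{prop:gamma}
There is a unitriangular $\CC$-linear automorphism $\gamma$ of $\K^n(\X)$ that preserves $W$ and satisfies $F^p_\sigma=\gamma F^p$ for all $p$.
\end{proposition}

\begin{proof}
Any two finite filtrations of a finite-dimensional vector space admit a common adapted basis. Choose such a basis for $F$ and $W$ in each level of $\K^n(\X)$. For a basis vector $\alpha$, take $p$ maximal and $m$ minimal with $\alpha\in F^p\cap W_m$. By (H1), we may represent $\alpha$ by a cocycle $a\in F^pW_{m-n}C$ of the same level. Again by (H1), Lemma \ref{lem:lift}(1) applies to
\[
E=W_{m-n}C,\qquad G=F^pW_{m-n}C,\qquad g=e^\iota .
\]
It gives a cocycle $\tilde a\in e^\iota F^pW_{m-n}C$ with leading term $a$. Put $\gamma\alpha=[\tilde a]\in W_m$. The resulting linear map is unitriangular and preserves $W$. Lemma \ref{lem:lift}(2), applied for each $p$ to $E=C$ and $G=F^pC$, gives $F^p_\sigma=\gamma F^p$.
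\end{proof}

\subsection{The Hodge decomposition and duality}
For $\nu\in C^n$ and $\omega\in C_c^{-n}$, with components $\nu_j$ and $\omega_j$ of level $j$, define
\[
(\nu,\omega)=\frac{1}{(\tipi)^N}\sum_j(-1)^j\int_{\cX}\nu_j\wedge\omega_{N-j}.
\]
This is the pairing of \cite{LP}, with the normalization for the Tate twist written out. We can now prove Theorem \ref{thm:A}, together with the supplementary properties that accompany it in \cite[\S3]{LP}.

\begin{theorem}\label{thm:mhs}
Let $(\X,\sigma)$ be a log Poisson manifold. Then $\K^n(\X,\sigma)$ and $\K_c^{-n}(\X,\sigma)$ are mixed $\RR$-Hodge structures, and $(-,-)$ is a perfect pairing of mixed $\RR$-Hodge structures between them, with values in $\RR(0)$. In addition:
\begin{enumerate}
\item A holomorphic Poisson map $\cX\to\overline{\mathsf Y}$ sending $\Xo$ into $\mathsf Y^\circ$ induces a morphism $\K^n(\mathsf Y,\eta)\to\K^n(\X,\sigma)$. This is an isomorphism if $\Xo\to\mathsf Y^\circ$ is.
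\item There are natural isomorphisms $\K^n(\X,\sigma)\cong\K^{n+2j}(\X,\sigma)(j)$ for $j\in\ZZ$, and $\K^n(\X,\sigma)\cong\K^n(\X,s\sigma)$ for $s\in\RR^\times$.
\item If at most $k$ branches of $\bdX$ pass through any point, the weights of $\K^n(\X,\sigma)$ lie in $[n,n+k]$. In particular, it is pure if $\bdX$ is empty. In general, $W_n$ is the image of $\K^n(\cX,\sigma)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $V=\gr^W_m\K^n(\X)$. With the classical filtration $F$, it is a direct sum over the levels of pure Hodge structures of weight $m$. Thus $V=F^p\oplus\overline{F^{q}}$ whenever $p+q=m+1$, and both summands are graded by level. The operator $\gamma$ of Proposition \ref{prop:gamma} acts on $V$, and the filtration induced on $V$ by $F_\sigma$ is $\gamma F$. Conjugation preserves the level, so the conjugate operator $\bar\gamma$ is also unitriangular. Hence
\[
V=F^p\oplus\overline{F^q}\longrightarrow V,\qquad v+v'\longmapsto\gamma v+\bar\gamma v'
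\]
is unitriangular, and therefore bijective. This says that $V=F^p_\sigma\oplus\overline{F^q_\sigma}$. So $\K^n(\X,\sigma)$ is a mixed $\RR$-Hodge structure.

We turn to duality. By (H2), the pairing identifies $\K_c^{-n}(\X)$ with the dual of $\K^n(\X)$ when $\sigma=0$. The weights and real structures do not depend on $\sigma$. It therefore suffices to show that $F_\sigma^{1-p}\K_c^{-n}$ is the annihilator of $F^p_\sigma\K^n$, since the dual of a mixed Hodge structure is again one.

If $\xi$ is a vector field and $\deg\nu+\deg\omega=2N+1$, then $\iota_\xi(\nu\wedge\omega)=0$, so $\iota_\xi\nu\wedge\omega=-(-1)^{\deg\nu}\nu\wedge\iota_\xi\omega$. Using this twice gives $\iota\nu\wedge\omega=\nu\wedge\iota\omega$ when $\deg\nu+\deg\omega=2N+2$. Because of the sign $(-1)^j$ in the pairing, we obtain
\[
(\iota\nu,\omega)=-(\nu,\iota\omega),\qquad\text{and hence}\qquad(e^\iota\nu,e^\iota\omega)=(\nu,\omega).
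\]
Now $(F^pC,F^{1-p}C_c)=0$, since the integrands have holomorphic degree greater than $N$. Hence $F^p_\sigma\K^n$ and $F^{1-p}_\sigma\K_c^{-n}$ are orthogonal. Lemma \ref{lem:lift}(2), applied to $C$ and to $C_c$, shows that their dimensions are the same as for $\sigma=0$. These dimensions are complementary, which proves the duality.

For (1), pullback along a Poisson map intertwines the contractions, so it preserves the Poisson--Hodge filtrations, and a bijective morphism of mixed Hodge structures is an isomorphism. In (2), the first isomorphism relabels the levels. The second multiplies level $j$ by $s^{-j}$, which conjugates $\iota$ to $s\iota$. For (3), we have $W_{-1}C=0$ and $W_kC=C$, while $W_0C$ is the periodic complex of $\cX$.
\end{proof}

\begin{remark}
The axioms for an integral lattice involve only $W$ and the real structure. So the lattices that \cite{LP} obtains from topological K-theory apply without change.
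\end{remark}

\section{The quantum torus}\label{sec:torus}

\subsection{Stable formality morphisms}
A \defn{stable formality morphism} \cite{Dol} is an $L_\infty$-morphism $U=(U_k)_{k\ge1}$ from polyvector fields to polydifferential operators on $\CC^n$, defined for all $n$ at once. Its first component is the Hochschild--Kostant--Rosenberg map. Each $U_k$ is a linear combination of Kontsevich graphs, with coefficients independent of $n$. We use three immediate consequences of this description.
\begin{enumerate}
\item[(S1)] The $U_k$ are polydifferential operators. So they act on polyvector fields with holomorphic coefficients on any open set, and the $L_\infty$ relations continue to hold there.
\item[(S2)] The $U_k$ commute with linear changes of coordinates, and with Lie derivatives along linear vector fields.
\item[(S3)] Adjoining coordinates that do not occur in a bivector does not change the star product of functions of the original coordinates.
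\end{enumerate}

We treat the entries $\lambda_{ij}=-\lambda_{ji}$, for $i<j$, as indeterminates. Let $t_i=\log x_i$ be a branch of the logarithm near $x_i=1$, and put
\[
R=\CC[\lambda][[\hbar]],\qquad
\cO=\CC[x_1^{\pm1},\dots,x_n^{\pm1},t_1,\dots,t_n][\lambda][[\hbar]].
\]
The vector fields $e_i=x_i\partial_{x_i}$ satisfy $e_it_j=\delta_{ij}$. Their common kernel in $\cO$ is $R$, whose elements we call \defn{constants}. The bivector $\sigma=\sum_{i<j}\lambda_{ij}e_i\wedge e_j$ has brackets $\{x_i,x_j\}=\lambda_{ij}x_ix_j$ and $\{t_i,t_j\}=\lambda_{ij}$. Its quantization is the associative $R$-bilinear product
\begin{equation}\label{eq:star}
f\star g=fg+\sum_{k\ge1}\frac{\hbar^k}{k!}U_k(\sigma,\dots,\sigma)(f,g)
\end{equation}
on $\cO$, normalized so that $[f,g]_\star:=f\star g-g\star f=\hbar\{f,g\}+O(\hbar^2)$.

The \defn{tangent map} of $U$ at $\hbar\sigma$ is the $R$-linear map
\[
\Phi(\tau)=\sum_{k\ge0}\frac{\hbar^k}{k!}U_{k+1}(\tau,\sigma,\dots,\sigma).
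\]
It sends functions to functions, vector fields to differential operators, and bivectors to bidifferential operators. The $L_\infty$ relations in which all arguments but one equal $\sigma$ say that $\Phi$ is a map of complexes \cite[\S8.1]{Kon03}. Explicitly, for a function $h$ and a vector field $\xi$,
\begin{align}
[\Phi(h),f]_\star&=\hbar\,\Phi(\{h,-\})f,\label{eq:ham}\\
\Phi(\xi)(f\star g)-(\Phi(\xi)f)\star g-f\star(\Phi(\xi)g)&=\hbar\,\Phi([\xi,\sigma])(f,g);\label{eq:vf}
\end{align}
see \cite[Theorem III.3]{Man}. Each $e_k$ is a linear vector field preserving $\sigma$. By (S2), it is a derivation of $\star$, and
\begin{equation}\label{eq:equiv}
[e_k,\Phi(\tau)]=\Phi([e_k,\tau]).
\end{equation}

\subsection{Logarithms of the parameters}
We first express the parameters of the quantization as commutators.

\begin{lemma}\label{lem:L}
There are an element $w\in1+\hbar R$ and a skew-symmetric matrix $L=\hbar\lambda+O(\hbar^2)$ over $R$ with the following properties.
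\begin{enumerate}
\item The unit of $\star$ is the constant $\one=w^{-1}$.
\item We have $x^a\star x^b\in(1+\hbar R)\,x^{a+b}$ for $a,b\in\ZZ^n$, and $x_i\star x_j=e^{L_{ij}}x_j\star x_i$.
\item The functions $y_i=w^{-1}t_i$ satisfy $[y_i,y_j]_\star=L_{ij}\one$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write the bidifferential operator $\star$ in terms of the $e_i$. Its coefficients are constants, since every $e_k$ is a derivation of $\star$. Thus $\star$ is determined by its symbol $S(a,b)\in1+\hbar\,\CC[\lambda,a,b][[\hbar]]$, where $x^a\star x^b=S(a,b)x^{a+b}$. Associativity for $x^a,1,x^b$ gives $S(a,0)=S(0,b)$. Call this common value $w$. Then $1\star f=f\star1=wf$, which proves (1).

Define $q(a,b)=S(a,b)/S(b,a)$, so that $x^a\star x^b=q(a,b)\,x^b\star x^a$. Moving $x^a$ past $x^b\star x^{b'}$ shows that $q(a,b+b')=q(a,b)q(a,b')$. Also $q(b,a)=q(a,b)^{-1}$. Hence $\log q(a,b)=\sum L_{ij}a_ib_j$ for a skew-symmetric matrix $L$, which proves (2). This identity holds for all integer vectors, so it holds for the polynomial coefficients of each power of $\hbar$.

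Finally, since $S(a,0)=S(0,b)=w$, we may write $S=w(1+\sum S_{ij}a_ib_j+\cdots)$, where each omitted term has degree at least two in $a$ or in $b$. Comparing bilinear terms gives $L_{ij}=S_{ij}-S_{ji}$. Also $t_i\star t_j=w(t_it_j+S_{ij})$, because any product of two of the $e_k$ annihilates each $t_i$. This proves (3), and the normalization of $\star$ gives $L=\hbar\lambda+O(\hbar^2)$.
\end{proof}

Note that constants are central for $\star$. Moreover, if $e_kf=r_k\one$ with $r_k\in R$ for all $k$, then $f-\sum r_ky_k$ is a constant.

\subsection{The differential equation}
For a complex $n\times n$ matrix $A$, let $\partial_A$ be the linear vector field on the space of skew-symmetric matrices defined by
\[
\partial_A\lambda=A\lambda+\lambda A^\tr .
\]
It acts on $R$ and $\cO$ by differentiating in $\lambda$.

\begin{lemma}\label{lem:ode}
There are an element $c\in R$ and an $n\times n$ matrix $M$ over $R$ such that $c|_{\lambda=0}=1$ and, for all $A$,
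\begin{align}
cL&=\hbar\,\lambda M^\tr=\hbar\,M\lambda,\label{eq:first}\\
\partial_AL&=MAL+LA^\tr M^\tr.\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:vf}, the operator $\Phi(e_l)$ is an $R$-linear derivation of $\star$, so it annihilates $\one$. By \eqref{eq:equiv}, it commutes with every $e_k$. Hence $\Phi(e_l)y_i$ is a constant, and we define $M$ by
\[
\Phi(e_l)y_i=M_{il}\one .
\]
Equation \eqref{eq:equiv} also shows that $\Phi(1)$ is a constant, say $\Phi(1)=c\one$, and that $e_k\Phi(t_i)=\delta_{ik}c\one$. Thus $\Phi(t_i)=cy_i+\text{constant}$. At $\lambda=0$ we have $\Phi=U_1$ and $\one=1$, so $c=1$ there.

Now take $h=t_i$ and $f=y_j$ in \eqref{eq:ham}. Since $\{t_i,-\}=\sum_l\lambda_{il}e_l$, we obtain $cL_{ij}=\hbar\sum_l\lambda_{il}M_{jl}$. This identity and its transpose give \eqref{eq:first}.

For \eqref{eq:second}, let $\xi=\sum_{k,l}A_{lk}t_ke_l$. In the coordinates $t_i$, the bivector $\sigma$ is constant and $\xi$ is linear with matrix $A$, so $[\xi,\sigma]=-\partial_A\sigma$. Differentiating \eqref{eq:star} gives
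\[
\partial_A(f\star g)-(\partial_Af)\star g-f\star(\partial_Ag)=\hbar\,\Phi(\partial_A\sigma)(f,g).
\]
Adding \eqref{eq:vf}, we see that
\[
D=\partial_A+\Phi(\xi)
\]
is a derivation of $\star$. In particular $D\one=0$, and so $D(r\one)=(\partial_Ar)\one$ for $r\in R$. By \eqref{eq:equiv}, we have $[e_k,D]=\sum_lA_{lk}\Phi(e_l)$. Therefore
\[
e_kDy_i=D(\delta_{ik}\one)+\sum_lA_{lk}\Phi(e_l)y_i=(MA)_{ik}\one,
\]
so $Dy_i=\sum_k(MA)_{ik}y_k+\text{constant}$. Applying $D$ to the relation $[y_i,y_j]_\star=L_{ij}\one$ gives \eqref{eq:second}.
\end{proof}

\subsection{Calculation of the quantization}

\begin{theorem}\label{thm:torus}
For every stable formality morphism and every $n$, we have $L=\hbar\lambda$. Consequently, for any complex skew-symmetric matrix $\lambda$, the algebra $(\CC[x_1^{\pm1},\dots,x_n^{\pm1}][[\hbar]],\star)$ is isomorphic to the $\hbar$-adic completion of
\[
\CC[[\hbar]]\langle X_1^{\pm1},\dots,X_n^{\pm1}\rangle\big/\bigl(X_iX_j-e^{\hbar\lambda_{ij}}X_jX_i\bigr)_{i,j}.
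\]
\end{theorem}

\begin{proof}
By (S3), the statement in dimension $n$ follows from the statement in any larger dimension, on setting the extra entries of $\lambda$ to zero. So we may assume that $n$ is even and $n\ge4$. Then $\lambda$ and $L=\hbar\lambda+O(\hbar^2)$ are invertible over the field $\CC(\lambda)((\hbar))$. Put $\omega=\lambda^{-1}$. By \eqref{eq:first}, $M=c\hbar^{-1}L\omega$ and $M^\tr=c\hbar^{-1}\omega L$. Substituting into \eqref{eq:second} gives
\[
\partial_AL=c\hbar^{-1}L\,\omega\,(\partial_A\lambda)\,\omega L,
\qquad\text{that is,}\qquad
\partial_A(L^{-1})=c\hbar^{-1}\partial_A\omega .
\]
The vector fields $\partial_A$ span the tangent space at every invertible $\lambda$: the tangent vector $\mu$ is obtained from $A=\frac12\mu\lambda^{-1}$. Writing $\dd$ for the exterior derivative in $\lambda$, we conclude that
\begin{equation}\label{eq:ode}
\dd(L^{-1})=c\,\hbar^{-1}\dd\omega .
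\end{equation}

Applying $\dd$ once more gives $\dd c\wedge\dd\omega_{ij}=0$ for all $i,j$. Inversion is a birational involution of the space of skew-symmetric matrices, so $\dd\omega_{12}$ and $\dd\omega_{13}$ are linearly independent. Hence $\dd c=0$, and $c=c|_{\lambda=0}=1$. By \eqref{eq:ode}, the skew-symmetric matrix
\[
B=L^{-1}-\hbar^{-1}\lambda^{-1}
\]
is independent of $\lambda$.

For a permutation matrix $P$, property (S2) and Lemma \ref{lem:L}(2) give
\[
L(P\lambda P^\tr)=PL(\lambda)P^\tr,
\]
so $B=PBP^\tr$. Taking $P$ to be the transposition of $i$ and $j$, we find that $B_{ij}=B_{ji}=-B_{ij}$. Thus $B=0$ and $L=\hbar\lambda$.

This is an identity over $R$, so it may be specialized to any complex $\lambda$. By Lemma \ref{lem:L}(2), the assignment $X_i\mapsto x_i$ then defines a homomorphism of algebras. The ordered monomials in the $X_i^{\pm1}$ span its source, and they map to unit multiples of the distinct monomials $x^a$. Hence it is an isomorphism after completion.
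\end{proof}

\begin{remark}
For Kontsevich's original morphism, equation \eqref{eq:first} suffices. In that case $U_k$ vanishes for $k\ge2$ if one argument is a linear vector field \cite[\S7]{Kon03}. It also vanishes if one argument is the function $1$, because a graph with an isolated vertex then has weight zero. As $1$ is the unit of his product, $M$ is the identity and $c=1$. The differential equation is needed only because we assume no such vanishing for a general stable formality morphism.
\end{remark}

\subsection{Comparison with the quantum parameter}\label{sec:qparam}
It remains to check the last assertion of Theorem \ref{thm:B}, which is a direct calculation as in \cite[\S\S5--6]{LP}. Let $\X$ be a smooth projective toric variety with its toric boundary, and let $\lambda$ be a complex skew-symmetric matrix. The quantum parameters in question are the components of the class of the extension
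\[
0\longrightarrow\ZZ\longrightarrow W_2\K^0(\X,\sigma)\longrightarrow\coH^2(\Xo;\ZZ(1))\longrightarrow0 .
\]
The lattice in the middle term has a basis consisting of $1$ and the forms
\[
\beta_{ij}=\frac1{\tipi}\,\frac{\dd x_j}{x_j}\wedge\frac{\dd x_i}{x_i},\qquad i<j.
\]
Each $\beta_{ij}$ lies in $F^1C^0$, so the closed form $e^\iota\beta_{ij}=\beta_{ij}+\lambda_{ij}/\tipi$ represents a class in $F^1_\sigma$. By \cite{Car}, the extension class is the difference between this lift of $[\beta_{ij}]$ to $F^1_\sigma$ and an integral lift, taken in $\CC/\ZZ$. It is therefore $\lambda_{ij}/\tipi$, which corresponds to $e^{\lambda_{ij}}$ under the isomorphism $\CC/\ZZ\cong\CC^\times$, $z\mapsto e^{\tipi z}$. Replacing $\sigma$ by $\hbar\sigma$ gives the parameters $e^{\hbar\lambda_{ij}}$ of Theorem \ref{thm:torus}. This completes the proof of Theorem \ref{thm:B}.

\end{document}
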